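\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\gro}{\mathfrak{o}}
\newcommand{\even}{{\operatorname{even}}}
\newcommand{\odd}{{\operatorname{odd}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dt}{\operatorname{det}}
\newcommand{\Detgr}{\operatorname{Det}_{\operatorname{gr}}}
\newcommand{\Arg}{\operatorname{\mathbf{Arg}}}
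\newcommand{\Rep}{\operatorname{Rep}(\pi_1(M),\CC^n)}
\newcommand{\Tc}{T^{\operatorname{comb}}}
\newcommand{\TRS}{T^{\operatorname{RS}}}
\newcommand{\hatL}{\widehat{L}}
\newcommand{\ft}[1]{\langle #1\rangle}

\begin{document}

\title[Comparison theorem for the refined analytic torsion]{A Short Proof of the Comparison Theorem for the Refined Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kappeler computed the quotient of their refined analytic torsion and the Turaev torsion of a closed oriented odd-dimensional manifold. We give a short proof of their theorem. Along a path of flat connections with fixed determinant, the analytic and the combinatorial variations are two regularizations of one supertrace, and they agree by the Poincar\'e lemma near the diagonal. Duality and the variation formula for the $\eta$-invariant then handle an arbitrary path.

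The proof uses neither the Bismut-Zhang theorem nor the Ray-Singer torsion of a non-unitary representation, and the holomorphy of the refined analytic torsion comes out as a corollary. The classical Cheeger-M\"uller theorem enters only to fix the absolute value of a constant.
\end{abstract}
\maketitle

%------------------------------------------------------
\section{Introduction}

Let $M$ be a closed oriented manifold of odd dimension. To a representation $\alpha$ of $\pi_1(M)$ whose odd signature operator is invertible, Braverman and Kappeler \cite{BK} attached a non-zero complex number $T_\alpha$, the {\em refined analytic torsion}. Their main theorem \cite[Theorems~2.10 and 14.5]{BK} extends the Cheeger-M\"uller theorem. It determines the quotient of $T_\alpha$ and the Turaev torsion near the acyclic unitary representations, up to a locally constant phase. In this paper we prove this theorem by differentiating both torsions with respect to the connection.

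\subsubsection*{The idea of the proof}
Let $\n_t$ be a path of flat connections, let $\psi=\frac{d}{dt}\n_t$, and let $K$ be the contraction of the twisted de Rham complex given by the odd signature operator $B$. Formally, the logarithmic derivative of the torsion is $-\Str(\psi K)$. On the analytic side this supertrace is regularized by the heat operator $e^{-uB^2}$. On the combinatorial side it is regularized by the projection onto the Whitney forms of a triangulation. The difference is bounded by the fiberwise trace of the kernel of $\psi e^{-uB^2}$ near the diagonal of $M\times M$. In a parallel frame $B^2$ is the untwisted Hodge Laplacian, so this trace tends to zero with $u$ when $\tr\psi=0$. The last condition can always be achieved by adding the dual connection.

\subsubsection*{Comparison with the known proofs}
The proofs in \cite{BK,BKhol} compare the absolute values of holomorphic functions. They require
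\begin{enumerate}
\item the holomorphy of $T_\alpha$;
\item the relation between $|T_\alpha|$ and the Ray-Singer torsion for non-unitary $\alpha$;
\item Theorem~10.2 of \cite{FT}, which rests on the Bismut-Zhang theorem \cite{BZ}.
\end{enumerate}
Braverman and Vertman \cite{BV} obtained the quotient from the classical Cheeger-M\"uller theorem by analytic continuation. They need (1), and also a unitary representation which is a regular point of the representation variety.

We use none of (1)--(3) and make no regularity assumption. Their place is taken by the elementary computations of Sections~\ref{S:comb} and \ref{S:an}. Like the earlier proofs, ours quotes Gilkey's variation formula for the $\eta$-invariant. We also quote the Cheeger-M\"uller theorem, which is applied at one unitary point of each component, after the quotient has been found up to a constant. We do not treat the later extension \cite{BKhol} of the theorem to arbitrary representations.

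\subsubsection*{Related works}
The closest argument known to us is that of Chaubet and Dang \cite{CD}. They compare the dynamical torsion of a contact Anosov flow with the Turaev torsion by writing both logarithmic derivatives in terms of cochain contractions. They work with Morse-Smale flows and flat traces, where we use smooth kernels and Whitney forms. In dimension three, a relation between torsion and the behavior of a contraction near the diagonal is discussed in \cite{KS}. Whitney forms were applied to the Ray-Singer conjecture by Dodziuk and Patodi \cite{DP} and by M\"uller \cite{Mu}, and the local agreement of twisted and untwisted heat kernels is classical in that subject \cite{RS,Ch,Mu}. Passing to the unimodular bundle $E\oplus E^*$ is the device behind the Poincar\'e-Reidemeister metric of Farber and Turaev, cf.\ \cite[\S4]{FT}. Formula \eqref{E:xi-eta} is a version of Theorem~7.2 of \cite{BK}; we include its proof.

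%------------------------------------------------------
\section{Summary of the Main Results}\label{S:summary}

We fix a closed connected oriented manifold $M$ of dimension $2r-1$ and a Riemannian metric $g$ on it. Brackets denote supercommutators, $\Str$ is the supertrace with respect to the degree of forms or cochains, and $\tr$ is the trace in the fibers of a coefficient bundle. A dot stands for $d/dt$.

\subsection{The refined analytic torsion}\label{SS:rat}
Let $(E,\n)$ be a flat complex vector bundle of rank $n$, and let $\Omega^k$ be the space of smooth $E$-valued $k$-forms. The operator $\Gamma=i^r(-1)^{k(k+1)/2}*$ on $\Omega^k$ satisfies $\Gamma^2=1$. Put
\[
   B=\Gamma\n+\n\Gamma,\qquad \delta=\Gamma\n\Gamma,\qquad \Delta=B^2=[\n,\delta].
\]
The operator $\Delta$ preserves the degree and commutes with $\n$, $\delta$ and $\Gamma$. Since $\Gamma d\,\Gamma=d^*$ on scalar forms, {\em in a local parallel frame of $E$ the operator $\Delta$ is the Hodge Laplacian of $M$, acting on each component separately}.

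We call $\n$ {\em admissible} if $\Delta$ is invertible. Since $\Gamma$ commutes with $B$ and reverses parity, this is the same as the invertibility of the restriction $B_\even$ of $B$ to even forms. In this case
\begin{equation}\label{E:K}
   K:=\delta\Delta^{-1}\qquad\text{satisfies}\qquad [\n,K]=1.
\end{equation}
Hence $\n$ is acyclic, and $K\n$, $\n K$ are complementary projections onto the $B$-invariant subspaces $\Omega_+=\Ker\delta$ and $\Omega_-=\Ker\n$. Let $B^\pm$ be the restriction of $B$ to $\Omega_\pm^\even$.

The operator $B$ is a bounded perturbation of a self-adjoint elliptic operator, so its spectrum is a discrete subset of a horizontal strip. Choose $\theta\in(-\pi,0)$ such that the line $e^{i\theta}\RR$ misses the spectrum. Admissibility and this property of $\theta$ persist under small changes of $\n$. We write $\zeta_\phi(s,D)$ for the continuation of the sum $\sum\lambda^{-s}$ over the eigenvalues of $D$, taken with algebraic multiplicities and with $\phi<\arg\lambda<\phi+2\pi$. The graded determinant
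\[
   \Detgr(B_\even)=\exp\Big(-\frac{d}{ds}\Big|_{s=0}\big(\zeta_\theta(s,B^+)-\zeta_\theta(s,-B^-)\big)\Big)
\]
does not depend on $\theta$, because a change of $\theta$ affects only finitely many terms. The {\em refined analytic torsion} is
\[
   T(\n)=\kappa\cdot\Detgr(B_\even).
\]
Here $\kappa$ is the factor introduced in \cite{BK} to correct the metric anomaly. In Theorem~\ref{T:main} it only matters that $|\kappa|=1$ and that, for given $g$ and $n$, it does not depend on $(E,\n)$.

\subsection{The Turaev torsion}\label{SS:turaev}
Take a smooth triangulation of $M$ with oriented simplices $\sigma$, barycenters $x_\sigma$, and incidence numbers $[\tau:\sigma]$. The cochain complex with coefficients in $E$ is
\[
   C^k=\bigoplus_{\dim\sigma=k}E_{x_\sigma},\qquad
   (\pa v)_\tau=\sum_\sigma\,[\tau:\sigma]\,p(x_\tau,x_\sigma)\,v_\sigma,
\]
where $p(x_\tau,x_\sigma)$ is the parallel transport from $x_\sigma$ to $x_\tau$ inside $\tau$. An Euler structure $\eps$ is represented by paths from a base point to all the $x_\sigma$. Transporting one basis of the fiber along these paths, we get a basis $c^k$ of each $C^k$. Suppose that $\n$ is acyclic, and choose a sequence $b^k\subset C^k$ which $\pa$ maps to a basis of $\pa C^k$. The cohomological Turaev torsion \cite[\S\S6, 9]{FT} is
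\begin{equation}\label{E:Tc}
   \Tc(\n)=\pm\prod_k\,\det\big(\pa b^{k-1},b^k\,/\,c^k\big)^{(-1)^{k+1}},
\end{equation}
where the determinants are those of the coordinate matrices in the bases $c^k$. The sign is fixed by a cohomological orientation $\gro$ and does not change under deformations of $\n$. The number $\Tc(\n)$ is invariant under subdivision.

\subsection{The comparison theorem}
A point $\alpha$ of the affine algebraic set $\Rep$ defines a flat bundle $(E_\alpha,\n_\alpha)$, whose torsions we denote by $T_\alpha$ and $\Tc_\alpha(\eps,\gro)$. Let $V$ be the set of all $\alpha$ for which $\n_\alpha$ is admissible, with the classical topology. By Hodge theory it contains all acyclic unitary representations.

For $h\in H_1(M,\ZZ)$, let $\dt_\n(h)$ be the determinant of the parallel transport around a loop representing $h$. In the notation of \cite{BK},
\[
   \dt_{\n_\alpha}(h)=e^{2\pi i\langle\Arg_\alpha,h\rangle}.
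\]
This is a regular function of $\alpha$. Let $c(\eps)\in H_1(M,\ZZ)$ be the characteristic class of $\eps$ \cite[\S5.2]{FT}, and let $L$ be the Hirzebruch $L$-form of $g$. As in \cite{BK}, $\hatL_1\in H_1(M,\ZZ)$ denotes a class with $\int_{\hatL_1}\beta=\int_ML\wedge\beta$ for all closed 1-forms $\beta$.

\begin{Thm}\label{T:main}
The set $V$ is open. For every connected component $\mathcal C$ of $V$ there is a constant $a_{\mathcal C}\in\CC\setminus\{0\}$ such that
\begin{equation}\label{E:main}
   \frac{T_\alpha}{\Tc_\alpha(\eps,\gro)}
   \ =\ a_{\mathcal C}\,\sqrt{e^{-2\pi i\langle\Arg_\alpha,\,c(\eps)+\hatL_1\rangle}},\qquad\alpha\in\mathcal C,
\end{equation}
for a branch of the square root which is holomorphic on all of\/ $\mathcal C$. If $\mathcal C$ contains a unitary representation, then $a_{\mathcal C}=e^{i\phi_{\mathcal C}}$ with $\phi_{\mathcal C}\in\RR$.
\end{Thm}

The theorem of Braverman and Kappeler is this statement, with $\phi_{\mathcal C}\in\RR$, for the components of a certain open subset $V'\subset V$. By the definition of $V'$ \cite[\S\S12.7, 14.1]{BK}, each of its points is joined inside $V$ to a unitary representation. Thus Theorem~\ref{T:main} contains their result.

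\subsection{Variation of the torsions}
All complex powers of $\Delta$ will be taken with the cut at the angle $2\theta$. Let $N$ act on $\Omega^k$ as multiplication by $k$, and set
\begin{equation}\label{E:defxi}
 \begin{aligned}
   Z(s)&=-\Str\big(N\Delta^{-s}\big), &\qquad \xi(\n)&=-\tfrac12Z'(0),\\
   H(s)&=\Tr\big(B\Delta^{-(s+1)/2}\big|_{\Omega^\even}\big), &\qquad \eta(\n)&=\tfrac12H(0).
 \end{aligned}
\end{equation}
Up to finitely many terms, $H(s)$ is the usual $\eta$-function of $B_\even$, and modulo $\ZZ$ the number $\eta(\n)$ is its $\eta$-invariant. If $\n$ preserves a Hermitian metric, then $\eta(\n)$ is real and $e^{\xi(\n)}$ is, by definition, the Ray-Singer torsion $\TRS(\n)$. When $\xi$ or $\eta$ is differentiated, $\theta$ is kept locally constant. The core of the paper is the following statement.

\begin{Thm}\label{T:var}
Let $\n_t$ be a smooth path of admissible flat connections on $E$ such that the $\operatorname{End}E$-valued 1-form $\psi=\dot\n_t$ satisfies $\tr\psi=0$ for all $t$. Then
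\[
   \frac{d}{dt}\,\xi(\n_t)\ =\ \frac{d}{dt}\,\log\Tc(\n_t).
\]
\end{Thm}

\subsection{Results quoted without proof}\label{SS:quoted}
Besides the heat kernel expansion and the Whitney forms, which are recalled where they are needed, we use four classical facts.

\smallskip
\noindent\textbf{(A)} {\em Zeta functions} \cite{Se,RS}. Let $D$ be $B_\even$ or $\Delta|_{\Omega^k}$, with the cuts chosen above. Then $\zeta(s,D)=\Tr D^{-s}$ is meromorphic on $\CC$ and regular at $0$. Away from the possible poles it depends continuously on $\n$ in the $C^\infty$-topology. It is smooth in smooth families, and $\dot\zeta(s,D)$ is the continuation of $-s\Tr(\dot DD^{-s-1})$. Since $\dim M$ is odd, $\zeta(0,\Delta|_{\Omega^k})=0$.

\smallskip
\noindent\textbf{(B)} {\em Variation of the $\eta$-invariant} (\cite[Th.~3.7]{Gi}; see also \cite{MZ}). The function $H(s)$ is regular at $0$. Along a smooth path of admissible flat connections, with $\psi=\dot\n_t$,
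\[
   \frac{d}{dt}\,\eta(\n_t)=\frac{i}{2\pi}\int_ML\wedge\tr\psi.
\]

\smallskip
\noindent\textbf{(C)} {\em Combinatorial Poincar\'e duality} \cite[Th.~7.2 and \S9]{FT}. If $\n$ is acyclic and $\n^\vee$ is the induced connection on the dual bundle $E^*$, then
\[
   \Tc(\n^\vee)=\pm\,\dt_\n\big(c(\eps)\big)^{-1}\,\Tc(\n).
\]

\smallskip
\noindent\textbf{(D)} {\em The Cheeger-M\"uller theorem} \cite{Ch,Mu}. If $\n$ is acyclic and preserves a Hermitian metric, then $\TRS(\n)=|\Tc(\n)|$.

%------------------------------------------------------
\section{The Graded Determinant and the $\eta$-invariant}\label{S:grdet}

In this section we express $T(\n)$ through $\xi$ and $\eta$.

\begin{Lem}\label{L:xi-eta}
For every admissible flat connection,
\begin{equation}\label{E:xi-eta}
   T(\n)=\kappa\,e^{\xi(\n)-i\pi\eta(\n)}.
\end{equation}
Moreover, $T(\n)$ is continuous in $\n$ with respect to the $C^\infty$-topology.
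\end{Lem}

\begin{proof}
Let $Z_k(s)=\zeta_{2\theta}(s,\Delta|_{\Omega^k_+})$. The isomorphism $\n:\Omega^{k-1}_+\to\Omega^k_-$ commutes with $\Delta$, so $\zeta_{2\theta}(s,\Delta|_{\Omega^k})=Z_k(s)+Z_{k-1}(s)$. Since also $\Gamma\Omega_+^\odd=\Omega_-^\even$, we get
\[
   Z(s)=\sum_k(-1)^kZ_k(s)
   =\zeta_{2\theta}\big(s,\Delta|_{\Omega_+^\even}\big)-\zeta_{2\theta}\big(s,\Delta|_{\Omega_-^\even}\big).
\]
For $\lambda\notin e^{i\theta}\RR$, take powers of $\lambda$ with the cut $\theta$ and powers of $\lambda^2$ with the cut $2\theta$. Then $\lambda(\lambda^2)^{-1/2}$ equals $1$ in the half-plane $\theta<\arg\lambda<\theta+\pi$ and $-1$ in the opposite one. In both cases
\begin{equation}\label{E:lambda}
   \lambda^{-s}=\frac{1+e^{-i\pi s}}2\,(\lambda^2)^{-s/2}+\frac{1-e^{-i\pi s}}2\,\lambda\,(\lambda^2)^{-(s+1)/2}.
\end{equation}
Summing over the eigenvalues of $B^+$ and of $-B^-$, we obtain
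\[
   \zeta_\theta(s,B^+)-\zeta_\theta(s,-B^-)=\frac{1+e^{-i\pi s}}2\,Z(s/2)+\frac{1-e^{-i\pi s}}2\,H(s).
\]
As $Z(0)=0$ by (A), the derivative of the right hand side at $0$ is $-\xi+i\pi\eta$. This proves \eqref{E:xi-eta}.

Summing \eqref{E:lambda} over the eigenvalues of $B_\even$ gives in the same way
\[
   i\pi\eta=\zeta_\theta'(0,B_\even)-\tfrac12\,\zeta_{2\theta}'(0,\Delta|_{\Omega^\even}).
\]
So, for fixed $\theta$, both $\xi$ and $\eta$ are continuous by (A).
\end{proof}

%------------------------------------------------------
\section{Variation of the Combinatorial Torsion}\label{S:comb}

In this section we compute the derivative of $\log\Tc(\n_t)$ in terms of the operator $K$.

\subsection{A neighborhood of the diagonal}\label{SS:U}
Fix $\rho>0$ smaller than the convexity radius of $M$ and than half of its injectivity radius. Put
\[
   U=\{(x,y)\in M\times M:\ \operatorname{dist}(x,y)\le\rho\}.
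\]
For $(x,y)\in U$, let $p(x,y):E_y\to E_x$ be the parallel transport along the shortest geodesic. Since $\n$ is flat, $p$ is a parallel section over $U$. We subdivide the triangulation until all closed stars have diameter less than $\rho$. Each of them then lies in a convex ball, so
\begin{equation}\label{E:cocycle}
   p(x,y)\,p(y,z)=p(x,z)\qquad\text{for $x,y,z$ in one closed star}.
\end{equation}
The notation agrees with that of Subsection~\ref{SS:turaev}.

\subsection{The de Rham and Whitney maps}
Choose a smooth partition of unity $\{w_v\}$ subordinate to the open stars of the vertices. For $\sigma=(v_0,\dots,v_k)$, let
\[
   w_\sigma=k!\sum_{j=0}^k(-1)^jw_{v_j}\,dw_{v_0}\wedge\dots\wedge\widehat{dw_{v_j}}\wedge\dots\wedge dw_{v_k}.
\]
This smooth form is supported in the open star of $\sigma$. It satisfies $dw_\sigma=\sum_\tau[\tau:\sigma]\,w_\tau$, its integral over $\sigma$ is $1$, and it vanishes on all other $k$-simplices \cite[Ch.~IV, \S27]{Wh}. Define $R:\Omega^k\to C^k$ and $W:C^k\to\Omega^k$ by
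\[
   (R\omega)_\sigma=\int_{x\in\sigma}p(x_\sigma,x)\,\omega(x),\qquad
   (Wv)(x)=\sum_\sigma w_\sigma(x)\,p(x,x_\sigma)\,v_\sigma.
\]
Stokes' theorem, the properties of $w_\sigma$, and \eqref{E:cocycle} give
\begin{equation}\label{E:RW}
   R\n=\pa R,\qquad \n W=W\pa,\qquad RW=1.
\end{equation}
Along a path of connections on $E$ the spaces $C^k$ stay fixed, while $\pa$, $R$ and $W$ vary smoothly.

\begin{Prop}\label{P:comb}
Under the assumptions of Theorem~\ref{T:var},
\[
   \frac{d}{dt}\,\log\Tc(\n_t)=-\Str(R\,\psi K\,W).
\]
\end{Prop}

\begin{proof}
Since $\tr\psi=0$, the connection induced on $\det E$ does not depend on $t$. Hence the volume elements of the bases $c^k$ do not depend on $t$. Near a given value of $t$ we may also keep the $b^k$ in \eqref{E:Tc} fixed. Differentiating the determinants, we find
\begin{equation}\label{E:dTc}
   \frac{d}{dt}\,\log\Tc(\n_t)=-\Str(\dot\pa\,Q_0),
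\end{equation}
where $Q_0$ sends $\pa b^{k-1}$ to $b^{k-1}$ and $b^k$ to $0$. Clearly $[\pa,Q_0]=1$.

By \eqref{E:K} and \eqref{E:RW}, the operator $Q=RKW$ also satisfies $[\pa,Q]=1$. From $\pa^2=0$ we get $[\pa,\dot\pa]=0$, and therefore
\[
   [\pa,\dot\pa\,Q_0Q]=\dot\pa\,Q_0-\dot\pa\,Q.
\]
Thus $Q_0$ may be replaced by $Q$ in \eqref{E:dTc}.

Now differentiate $R\n=\pa R$ and multiply on the right by $KW$. Using $\n KW=W-KW\pa$, we obtain
\[
   R\,\psi K\,W=\dot\pa\,Q+[\pa,\dot RKW]-\dot RW.
\]
It remains to see that $\Str(\dot RW)=0$. The diagonal block of $\dot RW$ at $\sigma$ has trace
\[
   \int_{x\in\sigma}\tr\big(\dot p(x_\sigma,x)\,p(x_\sigma,x)^{-1}\big)\,w_\sigma(x).
\]
The integrand vanishes, because $\det p(x_\sigma,x)$ does not depend on $t$.
\end{proof}

%------------------------------------------------------
\section{Variation of the Analytic Torsion}\label{S:an}

In this section we show that the derivative of $\xi$ is given by the same expression, which proves Theorem~\ref{T:var}.

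\subsection{Kernels as differential forms}
We write a smoothing operator $A$ on $E$-valued forms as
\[
   (A\omega)(x)=\int_y a(x,y)\wedge\omega(y),
\]
where $a$ is a smooth form on $M\times M$ with values in $\operatorname{Hom}(E_y,E_x)$. Our sign convention is $\int_y\beta(y)\wedge\gamma(x)=(\int_M\beta)\,\gamma(x)$. Since $\dim M$ is odd, the kernel of $[\n,A]$ is $-\n a$, where $\n$ acts in both variables, and the kernel of $\psi A$ is $-\psi(x)\wedge a$. Define a scalar form on $U$ by
\[
   \ft{A}=\tr\big(p(y,x)\,a(x,y)\big).
\]
As $p$ is parallel,
\begin{equation}\label{E:dA}
   d\ft{A}=-\ft{[\n,A]}.
\end{equation}

\begin{Lem}\label{L:trace}
There is a constant $C_0$ such that every smoothing operator $A$ of degree $0$ satisfies
\[
   \big|\Str A-\Str(RAW)\big|\ \le\ C_0\,\sup_U\big|\ft{[\n,A]}\big|.
\]
\end{Lem}

\begin{proof}
By the usual formula for the trace, and by \eqref{E:cocycle},
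\[
   \Str A=\int_{x=y}\ft{A},\qquad
   \Str(RAW)=\sum_\sigma(-1)^{\dim\sigma}\int_{x\in\sigma}\int_y\ft{A}(x,y)\wedge w_\sigma(y).
\]
Hence $\Str A-\Str(RAW)=\Lambda(\ft{A})$ for a linear functional $\Lambda$ on the $(2r-1)$-forms on $U$. This functional is bounded in the sup norm and does not depend on $(E,\n)$. We may therefore evaluate it using the trivial line bundle, and we claim that it vanishes on forms of two kinds.

First, $\Lambda(db)=0$ for every smooth $(2r-2)$-form $b$. Indeed, extend $-b$ to $M\times M$ and let $A_0$ be the operator with this kernel. Then $[d,A_0]$ has the kernel $db$ on $U$. Both $[d,A_0]$ and $R[d,A_0]W=[\pa,RA_0W]$ have zero supertrace.

Second, $\Lambda(\mu(y))=0$ for every top-degree form $\mu$ on $M$. Indeed, the operator with the kernel $\mu(y)$ sends a function $f$ to the constant $\int_Mf\mu$ and kills forms of positive degree. Since $\sum_vw_v=1$, both supertraces equal $\int_M\mu$.

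Now retract $U$ onto the diagonal by moving $x$ to $y$ along the shortest geodesic. The homotopy formula of the Poincar\'e lemma reads
\[
   \ft{A}=\mu(y)+d\,I\ft{A}+I\,d\ft{A}.
\]
Here $\mu$ is the restriction of $\ft{A}$ to the diagonal, and the operator $I$ of integration along the homotopy is bounded in the sup norm. Thus $\Lambda(\ft{A})=\Lambda(I\,d\ft{A})$, and the lemma follows from \eqref{E:dA}.
\end{proof}

\begin{Lem}\label{L:heat}
Under the assumptions of Theorem~\ref{T:var}, for each fixed $t$,
\[
   \Str\big(\psi Ke^{-u\Delta}\big)=\Str(R\,\psi K\,W)+O(u),\qquad u\to0^+.
\]
\end{Lem}

\begin{proof}
We use the heat kernel expansion \cite[Th.~2.26 and 2.30]{BGV}, which does not require self-adjointness. It says that, uniformly on $U$ and up to $O(u)$, the kernel of $e^{-u\Delta}$ is a scalar Gaussian times a finite sum $\sum_ju^j\Theta_j(x,y)$. The $\Theta_j(x,y)$ are determined by the coefficients of $\Delta$ near the geodesic from $y$ to $x$. In a parallel frame near this geodesic $\Delta$ is the untwisted Hodge Laplacian. So the kernel is $q_u(x,y)\,p(x,y)+O(u)$ with a scalar form $q_u$, and
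\begin{equation}\label{E:small}
   \ft{\psi e^{-u\Delta}}=-\tr\psi(x)\wedge q_u(x,y)+O(u)=O(u).
\end{equation}

Differentiating $\n_t^2=0$ gives $[\n,\psi]=0$. By \eqref{E:K}, the smoothing operator $A=\psi Ke^{-u\Delta}$ therefore satisfies $[\n,A]=-\psi e^{-u\Delta}$. Lemma~\ref{L:trace} and \eqref{E:small} yield
\[
   \Str\big(\psi Ke^{-u\Delta}\big)=\Str\big(R\,\psi Ke^{-u\Delta}\,W\big)+O(u).
\]
Finally, the range of $W$ is a finite dimensional space of smooth forms, and $e^{-u\Delta}\omega=\omega+O(u)$ in the $C^\infty$-topology for every smooth $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:var}}
Let $\RE s$ be large and put $F=\Delta^{-s-1}$. By (A),
\[
   \dot Z(s)=s\Str(N\dot\Delta F),\qquad
   \dot\Delta=[\delta,\psi]+[\n,\dot\delta],\qquad \dot\delta=\Gamma\psi\Gamma.
\]
We have $[\delta,N]=\delta$ and $[\n,N]=-\n$. Expanding the equalities $\Str[\delta,N\psi F]=0$ and $\Str[\n,N\dot\delta F]=0$, we get
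\[
   \Str\big(N[\delta,\psi]F\big)=-\Str(\delta\psi F),\qquad
   \Str\big(N[\n,\dot\delta]F\big)=\Str(\n\dot\delta F)=-\Str(\delta\psi F).
\]
In the last step we conjugated by $\Gamma$, which reverses parity. Since $-\Str(\delta\psi F)=\Str(\psi\delta F)$, it follows that
\begin{equation}\label{E:dZ}
   \dot Z(s)=2s\,\Str\big(\psi K\Delta^{-s}\big).
\end{equation}

Choose a narrow sector around the positive real axis which avoids the cut. Only finitely many eigenvalues of $\Delta$ lie outside it; let $\Pi$ be their Riesz projection. Writing $\Gamma_{\rm E}$ for Euler's gamma function, we have
\[
   \Str\big(\psi K\Delta^{-s}\big)=\Str\big(\psi K\Pi\Delta^{-s}\big)
   +\frac1{\Gamma_{\rm E}(s)}\int_0^\infty u^{s-1}\Str\big(\psi K(1-\Pi)e^{-u\Delta}\big)\,du.
\]
The first term is entire and equals $\Str(\psi K\Pi)$ at $s=0$. The supertrace under the integral decays exponentially as $u\to\infty$. By Lemma~\ref{L:heat}, it equals $\Str(R\psi KW)-\Str(\psi K\Pi)+O(u)$ as $u\to0$. Hence the right hand side continues holomorphically to $\RE s>-1$, with the value $\Str(R\psi KW)$ at $s=0$. Now \eqref{E:defxi} and \eqref{E:dZ} give
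\[
   \frac{d}{dt}\,\xi(\n_t)=-\Str(R\,\psi K\,W),
\]
and the theorem follows from Proposition~\ref{P:comb}. \hfill$\square$

%------------------------------------------------------
\section{Comparison of the Two Torsions}\label{S:proof}

In this section we deduce Theorem~\ref{T:main} by showing that the number
\[
   \Phi(\n)=\Big(\frac{T(\n)}{\Tc(\n)}\Big)^2\,\dt_\n\big(c(\eps)+\hatL_1\big)
\]
is locally constant.

\begin{Prop}\label{P:path}
The number $\Phi(\n_t)$ is constant along every smooth path of admissible flat connections.
\end{Prop}

\begin{proof}
In dual parallel frames, the operators $\Delta$ of $\n$ and of $\n^\vee$ are both given by the Hodge Laplacian, which is real and symmetric. So they are transposes of each other under the bilinear pairing of $E$-valued and $E^*$-valued $k$-forms, and they have the same eigenvalues and algebraic multiplicities in each degree. Hence $\n\oplus\n^\vee$ is admissible and $\xi(\n\oplus\n^\vee)=2\xi(\n)$. By \eqref{E:Tc} and (C),
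\[
   \Tc(\n\oplus\n^\vee)=\pm\,\Tc(\n)\,\Tc(\n^\vee)=\pm\,\dt_\n\big(c(\eps)\big)^{-1}\,\Tc(\n)^2.
\]
Together with \eqref{E:xi-eta} this gives
\[
   \Phi(\n)=\pm\,\kappa^2\cdot\frac{e^{\xi(\n\oplus\n^\vee)}}{\Tc(\n\oplus\n^\vee)}
   \cdot\Big(e^{-2\pi i\eta(\n)}\,\dt_\n(\hatL_1)\Big).
\]
Along the path the sign is constant by continuity. The derivative of $\n_t\oplus\n_t^\vee$ is $\psi\oplus(-\psi^{\top})$, which has zero trace, so the fraction is constant by Theorem~\ref{T:var}. The last factor is constant because, by Liouville's formula and (B),
\[
   \frac{d}{dt}\log\dt_{\n_t}(\hatL_1)=-\int_{\hatL_1}\tr\psi=-\int_ML\wedge\tr\psi=2\pi i\,\frac{d}{dt}\,\eta(\n_t).
   \qedhere
\]
\end{proof}

\subsection{From representations to connections}\label{SS:family}
A standard averaging argument realizes all representations near a given $\alpha_0\in V$ on one bundle. View sections of $E_\alpha$ as maps $f$ from the universal cover $\widetilde M$ to $\CC^n$ with $f(\gamma x)=\alpha(\gamma)f(x)$. Choose $\chi\in C_c^\infty(\widetilde M)$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$, and put
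\[
   G_\alpha(x)=\sum_{\gamma\in\pi_1(M)}\chi(\gamma^{-1}x)\,\alpha(\gamma)\,\alpha_0(\gamma)^{-1}.
\]
Then $G_\alpha(\gamma x)=\alpha(\gamma)G_\alpha(x)\alpha_0(\gamma)^{-1}$, so $G_\alpha$ is a bundle map $E_{\alpha_0}\to E_\alpha$. On a compact fundamental domain the sum is finite and polynomial in $\alpha$, and $G_{\alpha_0}=1$. Therefore $G_\alpha$ is an isomorphism for $\alpha$ near $\alpha_0$. The flat connections $G_\alpha^{-1}\n_\alpha G_\alpha$ on $E_{\alpha_0}$ depend continuously on $\alpha$ in the $C^\infty$-topology, and smoothly along smooth paths of representations. In particular, $V$ is open and, by Lemma~\ref{L:xi-eta}, $T_\alpha$ is continuous on $V$.

\subsection{Proof of Theorem~\ref{T:main}}
Let $\mathcal O\subset V$ be the intersection of $\Rep$ with a small ball around $\alpha_0$ in the ambient affine space. Being semialgebraic, $\mathcal O$ is a finite union of connected smooth submanifolds \cite[\S2.9]{BCR}. By Proposition~\ref{P:path} and Subsection~\ref{SS:family}, the function $\alpha\mapsto\Phi(\n_\alpha)$ is constant on each of them. It is thus a continuous function with finitely many values on $\mathcal O$, so it is constant near $\alpha_0$.

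Consequently $\Phi$ has a constant non-zero value $a_{\mathcal C}^2$ on each component $\mathcal C$ of $V$. The function $a_{\mathcal C}^{-1}T_\alpha/\Tc_\alpha(\eps,\gro)$ is then a continuous square root of the non-vanishing regular function $\dt_{\n_\alpha}(c(\eps)+\hatL_1)^{-1}$. Such a square root is holomorphic, and \eqref{E:main} is proved.

Suppose that some $\alpha\in\mathcal C$ is unitary. Then $|T_\alpha|=\TRS(\n_\alpha)$ by \eqref{E:xi-eta}, and the square root in \eqref{E:main} has absolute value $1$. Hence $|a_{\mathcal C}|=1$ by (D). \hfill$\square$

\medskip
Two properties of $T_\alpha$ which precede the comparison theorem in \cite{BK} now follow from it. For the second one we take $\kappa=e^{i\pi n\eta_0}$, as in \cite{BKhol}, where $\eta_0$ is half the value at $0$ of the $\eta$-function of the untwisted operator $B_\even$.

\begin{Cor}
1. The function $T_\alpha$ is holomorphic on $V$, including its singular points.

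2. Let $V_1,V_2$ be the sets $V$ of two Riemannian metrics. The corresponding refined analytic torsions agree on every component of $V_1\cap V_2$ which contains a unitary representation.
\end{Cor}

\begin{proof}
The first statement follows from \eqref{E:main}, since \eqref{E:Tc} is locally a quotient of non-vanishing polynomials in $\alpha$. For the second, \eqref{E:main} shows that the quotient of the two torsions is constant on such a component. At a unitary point $T_\alpha=\TRS(\n_\alpha)\,e^{-i\pi(\eta(\n_\alpha)-n\eta_0)}$. Both factors are independent of the metric, by \cite{RS} and \cite[Th.~2.4]{APS} respectively, so the constant is $1$.
\end{proof}

\end{document}
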